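\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\uX}{\underline X}

\title{\bf The best constant in the $L^1-L^\infty$ estimate\\
for the logarithmic fast diffusion equation\\
and the Ricci flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

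\begin{abstract}
Topping and Yin proved a local $L^1-L^\infty$ estimate for Ricci flow on surfaces, valid once the time exceeds a critical value by a factor $1+\de$, with an unspecified constant $C(\de)$. We identify the best constant and show that it is at most $e^{2/\de}$ and asymptotic to $c_*\de^{4/3}e^{2/\de}$, with $c_*$ explicit. The same constant works when the hyperbolic reference flow is replaced by any complete, simply connected flow of nonpositive curvature. We also find the optimal bound, and its blow-up rate, for each individual hyperbolic reference flow.
\end{abstract}

\section{Introduction}

\begin{thm}\label{main}
Let $B\subset\R^2$ be the unit disc and $h(x)=4(1-|x|^2)^{-2}$. Let $u$ be a smooth positive solution of
\begin{equation}\label{LFDE}
\partial_tu=\Delta\log u
\end{equation}
on $B\times[0,T)$, with $u_0=u(0)$. For $\al\ge0$, $\de>0$ and $t\in(0,T)$,
$$t\ge\frac{1+\de}{4\pi}\|(u_0-\al h)_+\|_{L^1(B)}\qquad\Longrightarrow\qquad u(t)\le C_*(\de)\,(2t+\al)h .$$
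The least constant with this property is $C_*(\de)=\Phi(\frac1{1+\de})$, where $\Phi$ is defined in \eqref{Phi} by flowing a point mass on the flat plane. It satisfies $C_*(\de)\le e^{2/\de}$ for every $\de>0$, and
\begin{equation}\label{asymp}
C_*(\de)=c_*\,\de^{4/3}e^{2/\de}\,(1+O(\de))\qquad\text{as }\de\downarrow0,
\end{equation}
where $c_*\approx2.27$ is given by \eqref{cstar}.
\end{thm}

The starting point for this result is the work of Topping and Yin \cite{TY}. With $m=\|(u_0-\al h)_+\|_{L^1(B)}$ and $k\geq 0$, their Theorems 1.3 and 1.1 state that
\begin{align}
\sup_B u(t)/h&\le 2t+C(\de)(\al+m)&&\text{if }4\pi t\ge(1+\de)m,\label{TY3}\\
\sup_{B_{1/2}}u(t)&\le C(\de)(t+k)&&\text{if }4\pi t\ge(1+\de)\|(u_0-k)_+\|_{L^1(B)}.\label{TY1}
\end{align}
They showed that the factor $4\pi$ is optimal. Their proof, which adapts a potential-theoretic argument of Guedj and Zeriahi \cite{GZ}, does not determine the size of $C(\de)$. The estimates have since been applied to contracting cusps \cite{TY2} and to flows starting from measures \cite{TY3}. Related work describes how atoms are absorbed by the flow in finite time; see V\'azquez \cite{Vpoint} in the plane and Di Nezza, Guedj and Lu \cite{DGL1,DGL2} on compact manifolds. To our knowledge, the optimal dependence on $\de$ has not been found before.

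\begin{cor}\label{best}
The least constant in \eqref{TY3} equals $C_*(\de)$ for every $\de>0$. The least constant in \eqref{TY1} also has the expansion \eqref{asymp}. In particular, neither estimate holds with $\de=0$.
\end{cor}

Throughout, solutions of \eqref{LFDE} are smooth and positive, including at $t=0$. We identify a solution $u$ with the Ricci flow $u|dx|^2$, whose Gauss curvature is $K=-\frac1{2u}\Delta\log u$, and we call $u$ \emph{complete} if this metric is complete for each $t>0$. Thus $h$ is the hyperbolic metric, and $(2t+\al)h$ is a complete solution when $\al>0$.

Let $\Gamma_\si(x)=\frac1{4\pi\si}e^{-|x|^2/4\si}$. For $m>0$, let $U_\si$ be the complete solution on $\R^2$ with initial data $1+m\Gamma_\si$, and put
\begin{equation}\label{Phi}
\Phi\Big(\frac m{4\pi t}\Big):=\liminf_{\si\downarrow0}U_\si(0,t)\in[1,\infty].
\end{equation}
By parabolic scaling the right-hand side depends only on $m/t$. We will see that it is a true limit. We also need the explicit functions
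\begin{equation}\label{Lambda}
\ka(\xi)=\frac1{1+(\xi-1)e^\xi},\qquad \La(\xi)=\exp\int_\xi^\infty\ka(r)\,dr\qquad(\xi>0),
\end{equation}
and the constant $c_*$ defined by
\begin{equation}\label{cstar}
\log c_*=\int_0^1\Big(\ka(r)-\frac2{r^2}+\frac4{3r}\Big)dr+\int_1^\infty\ka(r)\,dr .
\end{equation}

The strong form of Theorem \ref{main} allows any reference flow of nonpositive curvature, and gives an optimal statement before the critical time as well as after it.

\begin{thm}\label{strong}
Let $M$ be $B$ or $\R^2$, and let $u,v$ solve \eqref{LFDE} on $M\times[0,T)$. Assume that $v$ is complete, that $v_0$ has $K\le0$, and that $\|(u_0-v_0)_+\|_{L^1(M)}\le m$, where $0<m<\infty$. Then, for $t\in(0,T)$,
\begin{align}
u(t)&\le\Phi\Big(\frac m{4\pi t}\Big)v(t)&&\text{if }4\pi t>m,\label{late}\\
\|(u(t)-\La(\xi)v(t))_+\|_{L^1(M)}&\le m-4\pi te^{-\xi}&&\text{if }4\pi t\le m\text{ and }\xi>0.\label{early}
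\end{align}
For all values of the parameters, equality is approached by $v\equiv1$ and $u=U_\si$ as $\si\downarrow0$ (at the origin, in the case of \eqref{late}).
\end{thm}

We do not have a closed formula for $\Phi$, but the following bounds determine its behaviour at both ends of the interval $(0,1)$.

\begin{thm}\label{size}
For $\theta\in(0,1)$ and $\ep=1-\theta$,
\begin{equation}\label{twosided}
\La(\ep)\exp\Big(-\frac{\pi^2}6\ep e^\ep\Big)\le\Phi(\theta)\le\La(\ep),\qquad
1+\theta\le\Phi(\theta)\le e^{2\theta/(1-\theta)}.
\end{equation}
Moreover $\Phi(\theta)=1+\theta+o(\theta)$ as $\theta\downarrow0$, and $\Phi(\theta)=\infty$ for $\theta\ge1$.
\end{thm}

\begin{rmk}
In particular, \eqref{late} implies
$$u(t)\le\exp\Big(\frac{2m}{4\pi t-m}\Big)\,v(t).$$
For small $m/t$, the optimal factor is $1+\frac m{4\pi t}$ to first order, as for the linear heat equation on the plane.
\end{rmk}

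\begin{rmk}
The curvature hypothesis in Theorem \ref{strong} cannot be dropped. The cigar solitons $v=(e^{4t}+|x|^2)^{-1}$ and $u=(e^{4t-m/\pi}+|x|^2)^{-1}$ satisfy $\|u_0-v_0\|_{L^1(\R^2)}=m$, while $u/v=e^{m/\pi}$ at the origin for all $t$. No function of $m/t$ bounds this ratio.
\end{rmk}

The constant $C_*(\de)$ is the best one that is independent of $\al$. One can also ask for the best bound with all parameters fixed. For $m,t>0$ and $\al\ge0$, let $S(m,\al,t)$ be the supremum of $\sup_Bu(t)/h$ over all solutions on $B\times[0,t]$ with $\|(u_0-\al h)_+\|_{L^1(B)}\le m$. Let $V_\si$ be the complete solution on $B$ with initial data $\al h+m\Gamma_\si$.

\begin{thm}\label{fixed}
We have $S(m,\al,t)=\lim_{\si\downarrow0}V_\si(0,t)/4$. If $\ep=1-\frac m{4\pi t}>0$, then
\begin{gather}
\al\,\Phi(1-\ep)\le S(m,\al,t)\le(\al+5t\sqrt\ep)\,\La(\ep),\label{Salpha}\\
\exp\Big(-\frac{\pi^2\ep(2-\ep)}{12(1-\ep)^2}\Big)\le\frac{S(m,0,t)}{\frac t2\,\ep^2e^{2/\ep}}\le1.\label{Szero}
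\end{gather}
Consequently, for fixed $m$ and $\al$, and $4\pi t=(1+\de)m$ with $\de\downarrow0$,
$$S\sim\al\,c_*\de^{4/3}e^{2/\de}\quad\text{if }\al>0,\qquad\qquad S\sim\frac{e^2m}{8\pi}\,\de^2e^{2/\de}\quad\text{if }\al=0.$$
\end{thm}

The proofs do not use \eqref{TY3} or \eqref{TY1}. We first reduce to one space dimension by comparison of mass concentrations. This method, and the principle that a point mass is the worst initial datum, go back to Bandle \cite{Bandle} and V\'azquez \cite{Vsym,Vbook}; see \cite{MV} for filtration equations on model manifolds. Here we rearrange the ratio $u/v$ with respect to the evolving area measure of $v$, with no boundary condition on $u$.

The main work is to construct barriers that stay accurate through the critical time. They are built from an expanding soliton with one cusp end and one flat end, which appears in the classifications \cite{BM,Ramos}. The exponent $4/3$ comes from the first deviation of this soliton from an exact hyperbolic cusp. Our barriers are guided by the picture of a cusp capped by a cigar, known from \cite{King,DdP,TY2}.

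\section{Proof of the main theorem}

In this section we prove Theorems \ref{main}, \ref{strong} and \ref{size}. The lemmas are proved in Section \ref{lemmas}. We always write
$$\tau=\frac m{4\pi},\qquad \theta=\frac\tau t,\qquad \ep=\ep(t)=1-\theta,$$
and $h_\rho(x)=\rho^{-2}h(x/\rho)$ for the hyperbolic metric on $B_\rho$.

We use two facts from \cite{GT,Tuniq}. First, any smooth conformal metric on a disc, or of infinite area on $\R^2$, is the initial data of a unique complete solution, which exists for all time. Second, complete solutions are \emph{maximal}: a solution on the same domain that starts below a complete solution stays below it. It follows that $U_\si$ and $V_\si$ are radial, that $U_\si\ge1$, and that $\Phi$ is nondecreasing. Comparison with $(2t+\eta)h_\rho$, for $\rho>1$ and small $\eta>0$, gives $V_\si\ge2th$.

\subsection{Reduction to one dimension}\label{reduction}

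For a function $Y(s,t)$ with $Y_s>0$, define
$$\D[Y]=Y_t-\frac{sY_{ss}}{Y_s}.$$
By the divergence theorem, the mass functions
\begin{equation}\label{mass}
W_\si(s,t)=\frac1{4\pi}\int_{|x|^2<4s}U_\si(t),\qquad \widetilde W_\si(s,t)=\frac1{4\pi}\int_{|x|^2<s}V_\si(t)
\end{equation}
satisfy $\D[W_\si]=\D[\widetilde W_\si]=0$. Their $s$-derivatives are $U_\si$ and $V_\si/4$ respectively.

Now let $u$ be a solution on $\overline{B_\rho}\times[0,t_0]$. We consider two choices of a reference metric $w$ and of a variable $s\in[0,s_\infty)$ that parametrises $a\in[0,\infty)$.
\begin{itemize}
\item[(N)] $w$ is a solution on $B_\rho\times[0,t_0]$ with $K\le0$, bounded below by a positive multiple of $h_\rho$. Here $s=a$ and $s_\infty=\infty$.
\item[(H)] $w\equiv h_\rho$. Here $s=a/(1+a)$ and $s_\infty=1$.
\end{itemize}
In both cases we set
$$X(s,t)=\sup\Big\{\frac1{4\pi}\int_Eu(t)\ :\ E\subset B_\rho\text{ measurable},\ \frac1{4\pi}\int_Ew(t)=a\Big\}.$$
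A \emph{barrier} is a lower semicontinuous function $Y:[0,s_\infty)\times[0,t_0]\to[0,\infty]$ with the following properties. It is nondecreasing in $s$, and tends to $\infty$ as $s\uparrow s_\infty$ for each $t>0$. Near each point with $s,t>0$ at which it is finite, it is of class $C^{2,1}$, with $Y_s>0$ and $\D[Y]\ge0$. In case (N) we also require $Y_s\ge1$ at such points. For example, $W_\si$ is a barrier for (N) and $\widetilde W_\si$ is a barrier for (H).

\begin{lemma}\label{comp}
If $Y$ is a barrier and $X(\cdot,0)\le Y(\cdot,0)$, then $X\le Y$ everywhere, and
$$\sup_{B_\rho}\frac{u(t)}{w(t)}\le\liminf_{s\downarrow0}\frac{Y(s,t)}s .$$
\end{lemma}

\begin{proof}[Proof of \eqref{late} and its sharpness]
Exhaust $M$ by an increasing sequence of discs $B_{\rho_n}\Subset M$, and consider the metric $v_0+\frac1nh_{\rho_n}$ on $B_{\rho_n}$. It is the product of $h_{\rho_n}$ and a smooth positive function on the closed disc, so it is complete with bounded curvature. It has $K\le0$ because a sum of log-subharmonic functions is log-subharmonic. Let $v_n$ be its Shi flow \cite{Shi}. The maximum principle preserves the bounds $-C\le K\le0$, so $v_n$ exists for all time and $v_n\ge\frac1nh_{\rho_n}$.

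By maximality, $v\le v_{n+1}\le v_n$ on $B_{\rho_n}$. The initial data converge smoothly locally to $v_0$, so by parabolic regularity $v_n$ decreases to a solution on $M\times[0,T)$ with initial data $v_0$. Since $v$ is maximal, this limit is $v$.

We use case (N) with $w=v_n$. As $v_n(0)>v_0$, the number $\tau_n=\frac1{4\pi}\int_{B_{\rho_n}}(u_0-v_n(0))_+$ is strictly less than $\tau$. With $L_n=\sup u_0/v_n(0)<\infty$, we have
\begin{equation}\label{initial}
X(s,0)\le s+\min\{L_ns,\tau_n\}.
\end{equation}
On the other hand, $W_\si(s,0)-s=\tau(1-e^{-s/\si})$ is increasing and concave, vanishes at $0$, and exceeds $\tau_n$ at $s=\tau_n/L_n$ when $\tau_n>0$ and $\si$ is small. Hence $X(\cdot,0)\le W_\si(\cdot,0)$ for all small $\si$, and Lemma \ref{comp} gives $u(t)\le U_\si(0,t)v_n(t)$. Letting $\si\downarrow0$ and then $n\to\infty$ proves \eqref{late}.

This argument works for every $t>0$. Applied to $u=U_\si$ and $v\equiv1$, it gives
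\begin{equation}\label{Ubound}
U_\si(t)\le\Phi(\theta)\qquad\text{for every }\si>0.
\end{equation}
So \eqref{Phi} is a limit, and \eqref{late} is sharp.
\end{proof}

By \eqref{initial}, we may equally use any barrier $Y$ for (N) with $Y(s,0)=s+\tau$ in this argument. Taking $u=U_\si$ and $v\equiv1$ then gives
\begin{equation}\label{PhiY}
\Phi(\theta)\le\liminf_{s\downarrow0}Y(s,t)/s .
\end{equation}

\subsection{Cusp solitons and upper bounds}

We treat two solitons together. The value $\ga=1$ corresponds to the cusp with a flat end, and then $s_\infty=\infty$. The value $\ga=0$ corresponds to the hyperbolic punctured disc, and then $s_\infty=1$; it is needed only for \eqref{Szero}. Define
\begin{align*}
\ga=1:&\quad p=\xi-1+e^{-\xi},\quad \ka\text{ and }\La\text{ as in \eqref{Lambda}},\quad A=p/\La;\\
\ga=0:&\quad p=\tfrac12\xi^2,\quad \ka=2(1-\xi)/\xi^2,\quad \La=\tfrac12\xi^2e^{2/\xi},\quad A=p/\La=e^{-2/\xi}.
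\end{align*}
Primes denote $\xi$-derivatives. In both cases
\begin{equation}\label{odes}
p'=\xi-\ga p,\qquad \ka=\frac{1-p'}p,\qquad \La'=-\ka\La,\qquad A'=\frac Ap=\frac1\La .
\end{equation}
The function $A$ maps $(0,\infty)$ increasingly onto $(0,s_\infty)$, and $A'\to0$ as $\xi\downarrow0$. We put $A(0)=0$.

\begin{lemma}\label{calc}
Let $\ga=1$, $\psi=\xi-A$ and $j=\ka\La/(\La-1)$.
\begin{enumerate}
\item[(a)] $\ka'=-\xi\ka/p$, the function $\ka$ is convex, and $\xi^2\ka$ is decreasing.
\item[(b)] $\La(\xi)=c_*\xi^{4/3}e^{2/\xi-2}(1+O(\xi))$ as $\xi\downarrow0$.
\item[(c)] $\psi$ increases from $0$ to $1$, $j$ decreases to $1$, and $\log\La\le j\,(1-\psi)$.
\item[(d)] $\log\La\le2/\psi-2$.
\end{enumerate}
\end{lemma}

The mass function of the soliton is
$$Z(s,t)=t\xi,\qquad\text{where }s=t^\ga A(\xi).$$
We put $Z=\infty$ for $s\ge s_\infty$, and $Z(s,0)=\ga s$. From \eqref{odes},
\begin{equation}\label{Zder}
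Z_t=p',\qquad Z_s=t^{1-\ga}\La=\frac{tp}s,\qquad Z_{ss}=-\frac\ka tZ_s^2,\qquad\text{so}\qquad\D[Z]=1.
\end{equation}
If $\ga=1$ then $s\le Z\le s+t$, because $0\le\psi<1$. If $\ga=0$ then $Z=2t/\log(1/s)$.

The solution $Z+\tau-t$ carries an atom at $s=0$ until $t=\tau$. After that time we cap off the cusp by translating $s$. For a $C^1$ function $b(t)\ge0$, \eqref{Zder} gives
\begin{equation}\label{shift}
\D[Z(s+b,t)+\tau-t]=t^{1-\ga}\La(\xi)\Big(\dot b-\frac bt\ka(\xi)\Big),\qquad\text{where }s+b=t^\ga A(\xi).
\end{equation}

\emph{The first barrier.} Let $b=0$ for $t\le\tau$ and $b=t^\ga A(\ep)$ for $t>\tau$. This function is $C^1$. Put $Y^0=Z(s+b,t)+\tau-t$. For $t>\tau$ we have $Y^0(0,t)=0$, so \eqref{shift} vanishes at $s=0$, where $\xi=\ep$. Thus $\dot b=b\ka(\ep)/t$, and
\begin{equation}\label{DY0}
\D[Y^0]=t^{-\ga}b\,\La(\xi)\,\big(\ka(\ep)-\ka(\xi)\big)\ge0,
\end{equation}
because $\xi\ge\ep$, $\ka(\ep)>0$, and $\ka$ is decreasing wherever it is positive. For $t\le\tau$ we have $\D[Y^0]=0$. So $Y^0$ is a barrier, for (N) if $\ga=1$ and for (H) if $\ga=0$, with
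\begin{equation}\label{Y0}
Y^0(s,0)=\ga s+\tau,\qquad Y^0_s(0,t)=t^{1-\ga}\La(\ep)\quad(t>\tau).
\end{equation}

\begin{proof}[Proof of \eqref{early}]
Take $\ga=1$ and $w=v_n$. For $t\le\tau$, \eqref{initial} and Lemma \ref{comp} give $X\le Z+\tau-t$. Since $Z$ is concave in $s$, with slope $\La(\xi)$ at $s=tA(\xi)$,
$$\frac1{4\pi}\int_{B_{\rho_n}}(u-\La(\xi)v_n)_+\le\sup_s\big(X-\La(\xi)s\big)\le t(\xi-p(\xi))+\tau-t=\tau-te^{-\xi}.$$
Now let $n\to\infty$ and use Fatou's lemma.
\end{proof}

\emph{The second barrier.} Let $\ga=1$. For $t>\tau$, define $\xi_0>\ep$ by $\psi(\xi_0)=\ep$ and take instead $b=tA(\xi_0)$, again with $b=0$ for $t\le\tau$. This is $C^1$, since $\dot b=A(\xi_0)+\theta/(\La(\xi_0)-1)\to0$ as $t\downarrow\tau$. Put $Y^1=Z(s+b,t)-b+\tau-t$. By \eqref{shift},
$$\D[Y^1]=(\La(\xi)-1)\Big(\dot b-\frac btj(\xi)\Big).$$
For $t>\tau$ we have $Y^1(0,t)=t(\psi(\xi_0)-\ep)=0$, so as before $\dot b=bj(\xi_0)/t$. Since $j$ is decreasing, $Y^1$ is a barrier for (N). Now \eqref{PhiY} and Lemma \ref{calc} give
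$$\Phi(\theta)\le\La(\xi_0)\le\min\big\{\La(\ep),\ e^{2/\ep-2},\ e^{\theta j(\xi_0)}\big\}.$$
As $\theta\downarrow0$ we have $\xi_0\to\infty$ and $j(\xi_0)\to1$. This proves all the upper bounds in Theorem \ref{size}.

\subsection{Lower bounds}

Let $W^1_\si=W_\si$, and let $W^0_\si$ be $\widetilde W_\si$ with $\al=0$. We need a comparison principle from below, and a subsolution that starts at the critical time.

\begin{lemma}\label{below}
Let $0\le t_1<t_2$ and $\nu\in(0,1)$. Let $\uX:[0,s_\infty)\times[t_1,t_2]\to[-\infty,\infty)$ be upper semicontinuous, with $\uX(\cdot,t_1)$ continuous. Assume that $\uX$ is smooth, with $\uX_s>0$ and $\D[\uX]\le0$, near each point with $s>0$ and $t>t_1$ at which it is finite. If $\ga=1$, assume also that $\uX(\nu s,t)-s\to-\infty$ as $s\to\infty$, uniformly in $t$. If the inequality $\uX(\nu s,t)\le W^\ga_\si(s,t)$ holds for $s=0$ and for $t=t_1$, then it holds everywhere.
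\end{lemma}

\begin{lemma}\label{sub}
Let $t_0>\tau$. There is a function $\uX$ that satisfies the regularity, differential and growth hypotheses of Lemma \ref{below} on $[\tau,t_0]$ for every $\nu\in(0,1)$, and for which $\uX(\cdot,\tau)=Z(\cdot,\tau)$, $\uX(0,\cdot)=0$ and
\begin{equation}\label{slope}
\lim_{s\downarrow0}\frac{\uX(s,t)}s\ge t^{1-\ga}\La(\ep)\exp\Big(-\frac{\pi^2}6\Big(\frac1\ka\Big)'(\ep)\Big)\qquad(\tau<t\le t_0).
\end{equation}
\end{lemma}

\begin{prop}\label{lower}
For $s\in(0,s_\infty)$ and $t>0$,
\begin{equation}\label{phase1}
\liminf_{\si\downarrow0}W^\ga_\si(s,t)\ge Z(s,t)+\tau-t.
\end{equation}
For $t>\tau$, the right-hand side of \eqref{slope} is a lower bound for $\Phi(\theta)$ if $\ga=1$, and for $S(m,0,t)$ if $\ga=0$.
\end{prop}

\begin{proof}
For $\eta>0$, the function $p_\eta=p+\eta e^{-\ga\xi}$ is a positive solution of $p_\eta'=\xi-\ga p_\eta$ on all of $\R$. Let $A_\eta$ solve $A_\eta'=A_\eta/p_\eta$ on $\R$, normalised by
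$$\log\frac{A_\eta(\xi)}{A(\xi)}=\int_\xi^\infty\Big(\frac1p-\frac1{p_\eta}\Big)\qquad(\xi>0).$$
Since $1/p_\eta$ is integrable at $-\infty$, $A_\eta$ maps $\R$ onto $(a_\eta,s_\infty)$ for some $a_\eta>0$. Define $Z_\eta(s,t)=t\xi$ where $s=t^\ga A_\eta(\xi)$, and $Z_\eta=-\infty$ for $s\le t^\ga a_\eta$. The computation \eqref{Zder} gives $\D[Z_\eta]=1$. Also $Z_\eta\le Z$, and $Z_\eta\to Z$ for $s>0$ as $\eta\downarrow0$.

Fix $\nu\in(0,1)$, and note that $Z(\nu s,t)\le\ga\nu s+C_\nu t$ for $s\in[0,s_\infty)$. For $0<t'\le\eta/(2C_\nu)$, consider
$$Z_\eta(\nu s,t+t')+\tau-t-\eta .$$
This is $-\infty$ for $s$ near $0$, and at $t=0$ it is at most $\ga s+\tau-\eta/2$. Since $W^\ga_\si(s,0)\ge\ga s+\tau(1-e^{-s/4\si})$, it starts below $W_\si^\ga$ when $\si$ is small. By Lemma \ref{below} it stays below. Letting $\si\downarrow0$, $t'\downarrow0$, $\eta\downarrow0$ and $\nu\uparrow1$, in this order, proves \eqref{phase1}.

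Fix $\nu$ and $\eta$ again. We claim that for small $\si$,
$$W_\si^\ga(s,\tau)\ge Z(\nu s,\tau)-\eta\qquad\text{for all }s\in[0,s_\infty).$$
If $\ga=1$ and $s\ge\tau/(1-\nu)$, this follows from $W_\si\ge s$. On the remaining bounded range of $s$, the function $Z(\nu s,\tau)$ is uniformly continuous and $W_\si^\ga$ is nonnegative and increasing. So it is enough to apply \eqref{phase1} at finitely many points, and the claim follows.

With $\uX$ from Lemma \ref{sub}, Lemma \ref{below} now gives $W^\ga_\si(s,t)\ge\uX(\nu s,t)-\eta$ for $t\in[\tau,t_0]$. But $W^1_\si\le\Phi(\theta)s$ by \eqref{Ubound}, and $W^0_\si\le S(m,0,t)\,s/(1-s)$ by the definition of $S$. Let $\eta\downarrow0$ and $\nu\uparrow1$, divide by $s$, and let $s\downarrow0$.
\end{proof}

\begin{proof}[Completion of the proofs of Theorems \ref{strong}, \ref{size} and \ref{main}]
Take $\ga=1$. We have
$$\frac1{4\pi}\int_{\R^2}(U_\si(t)-\La(\xi))_+\ge W_\si(s,t)-\La(\xi)s.$$
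Choosing $s=tA(\xi)$ and using \eqref{phase1} shows that \eqref{early} is sharp. This finishes Theorem \ref{strong}.

Since $(1/\ka)'=\xi e^\xi$, Proposition \ref{lower} gives the first lower bound in \eqref{twosided}. By monotonicity, $\Phi=\infty$ on $[1,\infty)$. Next, the function $\uX=s+\tau(1-e^{-s/(t+\si)})$ satisfies $\uX_t=s\uX_{ss}\le0$ and $\uX_s\ge1$, so $\D[\uX]\le0$. It equals $W_\si$ at $t=0$. Lemma \ref{below} gives $U_\si(0,t)\ge\nu(1+\frac\tau{t+\si})$ for every $\nu<1$, and therefore $\Phi(\theta)\ge1+\theta$. This finishes Theorem \ref{size}.

For Theorem \ref{main}, apply \eqref{late} with $m=4\pi t/(1+\de)$ and $v=(2t+\al)h$; the case $\al=0$ follows by letting $\al\downarrow0$. To see that the constant is optimal, restrict the solution $4\al U_\si(2\sqrt\al\,x,t)$ to $B$. Since $h\ge4$, its initial excess over $\al h$ has mass at most $m$. Evaluating at the origin gives
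\begin{equation}\label{Slower}
S(m,\al,t)\ge\al\,\Phi(\theta),
\end{equation}
and we let $\al\to\infty$. Finally, for $\theta=\frac1{1+\de}$ we have $\ep=\frac\de{1+\de}$ and $\frac2\ep-2=\frac2\de$. The remaining assertions follow from \eqref{twosided} and Lemma \ref{calc}(b).
\end{proof}

\section{Proofs of lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{comp}]
Let $f=u/w$ and $d\mu_t=\frac1{4\pi}w(t)\,dx$. The function $f$ is positive and tends to $0$ at $\partial B_\rho$, and $\mu_t(B_\rho)=\infty$. Its decreasing rearrangement $f^*(a)=\inf\{\la>0:\mu_t(f>\la)\le a\}$ is therefore positive. It is also continuous, because $f$ takes every value in $(0,\max f]$, and $f^*(0)=\max f$. The supremum defining $X$ is attained by any set $E$ of measure $a$ with $\{f>f^*(a)\}\subset E\subset\{f\ge f^*(a)\}$, and
\begin{equation}\label{rearr}
X(s,t)=\int_0^af^*=\min_{\la>0}\Big\{\la a+\frac1{4\pi}\int_{B_\rho}(u-\la w)_+\Big\}.
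\end{equation}
So the second assertion of the lemma follows from the first.

By \eqref{rearr}, $X$ is upper semicontinuous. Extend $X$ and $Y$ to $s=s_\infty$ by their monotone limits. Then $Y$ remains lower semicontinuous, and $X$ remains upper semicontinuous because $X(s_\infty,t)=\frac1{4\pi}\int u(t)$ is finite and continuous. We have $X\le Y$ where $s=0$, $s=s_\infty$ or $t=0$.

Suppose that $X>Y$ somewhere. For small $\eta>0$, the function $X-Y-\eta t$ then has a positive maximum at a point $(s_1,t_1)$ with $0<s_1<s_\infty$ and $t_1>0$. Let $a_1$ correspond to $s_1$. Adding a constant to $Y+\eta t$, and using the variable $a$, we obtain a function $\phi(a,t)$ that touches $X$ from above at $(a_1,t_1)$. All derivatives of $\phi$ below are evaluated at this point. In particular $\phi_a=f^*(a_1)=:\la$.

At time $t_1$, define
$$J(r)=-\frac1{4\pi}\int_{\{f>r\}}\Delta\log f\qquad(r>0).$$
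Since $\Delta\log f=0$ almost everywhere on each level set of $f$, the function $J$ is continuous. For regular values $r$ we have $4\pi rJ(r)=\int_{\{f=r\}}|\nabla f|$. Thus $J\ge0$ by Sard's theorem.

\emph{The time derivative.} Let $E$ be an optimal set for $(a_1,t_1)$ as above. It is relatively compact. The function $t\mapsto\phi(\mu_t(E),t)-\frac1{4\pi}\int_Eu(t)$ is nonnegative for $t\le t_1$ and vanishes at $t_1$. Hence
$$\phi_t\le\frac1{4\pi}\int_E(u_t-\la w_t)=-J(\la)+\frac1{4\pi}\int_E(\Delta\log w-\la w_t).$$
In case (N) the last integrand is $(1-\la)\Delta\log w\le0$, because $\la=Y_s\ge1$ and $K\le0$. In case (H) it is $2w$. So
\begin{equation}\label{time}
\phi_t\le-J(\la)\quad\text{in case (N)},\qquad\phi_t\le-J(\la)+2a_1\quad\text{in case (H)}.
\end{equation}

\emph{The second derivative.} Put $P=a_1$ in case (N) and $P=a_1(1+a_1)$ in case (H). We use the isoperimetric inequalities $L^2\ge4\pi\mathcal A$ on a complete simply connected surface with $K\le0$, and $L^2\ge4\pi\mathcal A+\mathcal A^2$ on the hyperbolic plane, for bounded smooth open sets of area $\mathcal A$ and perimeter $L$ (see \cite{Oss}). If $r<\la$ is a regular value, then $\mu_{t_1}(f>r)>a_1$, so $\{f=r\}$ has $w$-length at least $4\pi\sqrt P$.

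Let $a>a_1$, $\la_a=f^*(a)$ and $R=\{\la_a<f<\la\}$. Then $\mu_{t_1}(R)\le a-a_1$. By the coarea formula and the Cauchy--Schwarz inequality,
\begin{align*}
(4\pi)^2P(\la-\la_a)^2&\le\Big(\int_R|\nabla f|\sqrt w\Big)^2\le\int_Rw\int_R|\nabla f|^2\\
&\le(4\pi)^2(a-a_1)\int_{\la_a}^\la rJ(r)\,dr .
\end{align*}
Therefore $f^*(a)\ge\la-(a-a_1)(\la J(\la)/P+o(1))$ as $a\downarrow a_1$. Integrating, and using that $\phi$ touches $\int_0^af^*$ from above, we get $\phi_{aa}\ge-\la J(\la)/P$. In other words, $-J(\la)\le P\phi_{aa}/\phi_a$.

In case (N), $P\phi_{aa}/\phi_a=sY_{ss}/Y_s$. In case (H), the substitution $s=a/(1+a)$ gives $P\phi_{aa}/\phi_a+2a_1=sY_{ss}/Y_s$. In both cases \eqref{time} now yields $\D[Y]+\eta\le0$ at $(s_1,t_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{calc}]
(a) We have $1/\ka=pe^\xi=\int_0^\xi re^r\,dr$. Hence $-\ka'/\ka=\xi/p$, and $1/(\xi^2\ka)=\int_0^1re^{r\xi}\,dr$ is increasing. Since $p$ is convex with $p(0)=0$, the ratio $\xi/p$ is decreasing. So $\ka$ is log-convex, and in particular convex.

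(b) From $1/\ka=\xi^2/2+\xi^3/3+O(\xi^4)$ we get $\ka=2/\xi^2-4/(3\xi)+O(1)$. Integrate and use \eqref{cstar}.

(c) We have $\psi'=1-1/\La=\ka/j>0$ and $\psi(0)=0$. Also $\psi=1-e^{-\xi}+p(1-1/\La)\to1$ as $\xi\to\infty$. The function $\La$ is log-convex because $\ka$ is decreasing. Thus $\La-1=\int_0^\infty(\ka\La)(\xi+r)\,dr$ is an integral of log-convex functions, and is itself log-convex. So $j=-(\log(\La-1))'$ is decreasing, and by l'H\^opital's rule its limit is $\lim(\ka+\xi/p)=1$. Finally, $\log\La=\int_\xi^\infty j\psi'\le j(1-\psi)$.

(d) The function $H=2/\psi-2-\log\La$ tends to $0$ at infinity. It tends to $+\infty$ at $0$, by (b) and $\psi<\xi$. So it suffices to show that $H\ge0$ at its critical points. There we have $2\psi'=\ka\psi^2$. Since $p\psi'=p-A=\psi-1+e^{-\xi}$ and $p\ka=e^{-\xi}$, this means that
$$e^{-\xi}=\frac{1-\psi}{1-\psi^2/2},\qquad p-A=\frac{\psi^2(1-\psi)}{2-\psi^2}.$$
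Consequently
$$A=\xi-\psi=\log\frac{1-\psi^2/2}{1-\psi}-\psi\ge\frac{\psi^3}3+\frac{\psi^5}5,$$
as the power series in $\psi$ has nonnegative coefficients. Since $(2-\psi^2)(\frac13+\frac{\psi^2}5)\ge\frac8{15}$ for $\psi\in[0,1]$, we conclude that
$$\log\La\le\La-1=\frac{p-A}A\le\frac{15}8\,\frac{1-\psi}\psi\le\frac2\psi-2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{below}]
The difference $\uX(\nu s,t)-W^\ga_\si(s,t)$ extends upper semicontinuously to $[0,s_\infty]\times[t_1,t_2]$ and is nonpositive at $s=s_\infty$. For $\ga=1$ this follows from $W_\si\ge s$. For $\ga=0$ we extend $W^0_\si$ by its monotone limit, which is infinite for $t>0$, and use the continuity of $\uX(\cdot,t_1)$ at the corner.

If the difference were positive somewhere, then after subtracting $\eta(t-t_1)$, with $\eta>0$ small, it would have a positive maximum with $0<s<s_\infty$ and $t>t_1$. At that point the two functions have the same positive $s$-derivative, and the derivative tests give $\D[\uX(\nu\,\cdot,\cdot)]\ge\D[W^\ga_\si]+\eta=\eta$. This is impossible, because $\D$ commutes with dilations of $s$.
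\end{proof}

For the last lemma, and again in Section \ref{fixedsect}, we use enclosed area as the space variable, as in isoperimetric profile arguments such as \cite{AB}. Suppose that $Y=t\xi+\tau-t=t(\xi-\ep)$, where $\xi$ is determined by $\log s=\ell(\xi,t)$, and that $F=1/\ell'>0$. Then $sY_s=tF$, $sY_{ss}/Y_s=F'-1$ and $Y_t=\xi-1-tF\ell_t$. Hence
\begin{equation}\label{inverse}
\frac{\D[Y]}F=\E[\ell]:=\frac{\xi-F'}F-t\ell_t=\xi\ell'+\frac{\ell''}{\ell'}-t\ell_t .
\end{equation}

\begin{proof}[Proof of Lemma \ref{sub}]
For $t\in(\tau,t_0]$ and $\xi\ge\ep$, put
$$c=\ka(\ep)>0,\qquad q=p(\ep)e^{-c(\xi-\ep)},\qquad F=p-q.$$
Then $F=0$ and $F'=1$ at $\xi=\ep$. Since $p$ is increasing,
\begin{equation}\label{qF}
0<\frac qF\le\frac1{e^{c(\xi-\ep)}-1}\qquad(\xi>\ep).
\end{equation}
Define
$$I(\xi,t)=\int_\xi^\infty\Big(\frac1F-\frac1p\Big),\qquad\ell=\log(t^\ga A)-I.$$
Then $\ell'=1/F$, and $e^\ell$ maps $(\ep,\infty)$ onto $(0,s_\infty)$. Let $\uX=t(\xi-\ep)$, where $\log s=\ell(\xi,t)$, and extend $\uX$ to $s=0$ and $t=\tau$ as in the statement.

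\emph{The differential inequality.} By \eqref{odes}, $\E[\ell]=(\ga-c)q/F+tI_t$, which tends to $0$ as $\xi\to\infty$. Also
$$\E[\ell]'=\frac\N{F^2},\qquad\text{where }\N=tF_t-FF''+F'^2-\xi F'+F.$$
So $\D[\uX]\le0$ will follow from $\N\ge0$. The expression $\N$ vanishes when $F$ is replaced by $p$, and the terms quadratic in $q$ cancel. This leaves
$$\frac\N q=c^2p+2cp'+p''-c\xi-1-t\,\partial_t\log q.$$
As $\log q$ is affine in $\xi$ and $p''=e^{-\ga\xi}$, we obtain $(\N/q)''=(c-\ga)^2e^{-\ga\xi}\ge0$.

Now differentiate the identities $F(\ep(t),t)=0$ and $F'(\ep(t),t)=1$, using $t\dot\ep=1-\ep$. At $\xi=\ep$ this gives $tF_t=-(1-\ep)$ and $tF'_t=-(1-\ep)F''$. At that point, therefore,
$$\N=tF_t+1-\ep=0,\qquad\N'=tF_t'+(1-\ep)F''=0.$$
The convex function $\N/q$ vanishes together with its derivative at $\ep$, so it is nonnegative.

\emph{Semicontinuity and growth.} Let $z>0$. By \eqref{qF} and $cp(\ep)=1-p'(\ep)$, for $\xi\ge\ep+z$ we have
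$$I(\xi,t)=\int_\xi^\infty\frac q{pF}\le I_z(t):=\frac{-\log(1-e^{-cz})}{1-p'(\ep)}.$$
Considering separately the cases $\xi<\ep+z$ and $\xi\ge\ep+z$, we find that
$$\uX(s,t)\le\max\big\{tz,\ Z(e^{I_z(t)}s,t)\big\}.$$
For fixed $z$, the function $I_z$ is bounded on $(\tau,t_0]$, and it tends to $0$ as $t\downarrow\tau$ because $c\to\infty$. Taking $z$ small gives upper semicontinuity at $s=0$ and at $t=\tau$. Taking $z$ large makes $e^{I_z}\le\nu^{-1/2}$ on $(\tau,t_0]$, so that $\uX(\nu s,t)\le C+\sqrt\nu\,s$ when $\ga=1$.

\emph{The slope at the origin.} We have $\uX_s=tF/s=t^{1-\ga}\La(\xi)(F/p)e^I$. Since $F/p\to1$ at infinity and $1-F'=\ka p-cq$,
$$\log\frac Fp+I=\int_\xi^\infty\Big(\frac{1-F'}F-\ka\Big)=-\int_\xi^\infty(c-\ka)\frac qF .$$
For $r\ge\ep$ we have $c-\ka(r)\le|\ka'(\ep)|(r-\ep)$. If $\ga=1$ this holds by convexity. If $\ga=0$ it holds because $-\ka'=(4-2\xi)/\xi^3$ is decreasing wherever it is positive. So by \eqref{qF},
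$$\int_\xi^\infty(c-\ka)\frac qF\le|\ka'(\ep)|\int_0^\infty\frac{r\,dr}{e^{cr}-1}=\frac{\pi^2}6\,\frac{|\ka'(\ep)|}{\ka(\ep)^2}.$$
Letting $\xi\downarrow\ep$ proves \eqref{slope}.
\end{proof}

\section{Results for a fixed hyperbolic reference flow}\label{fixedsect}

It remains to prove Theorem \ref{fixed} and Corollary \ref{best}. We need one more barrier, which transplants the flat construction to the disc with little loss at the origin.

\begin{prop}\label{third}
For $\al>0$ there is a barrier $Y$ for (H) with $Y(s,0)=\al a+\tau$, and with $Y(0,t)=0$ and $Y_s(0,t)\le(\al+5t\sqrt\ep)\La(\ep)$ for $t>\tau$.
\end{prop}

\begin{proof}
Take $p,\ka,\La,A$ with $\ga=1$, and $b$ as in the first barrier $Y^0$. Let $G=\xi+4\sqrt\xi$, and define
$$Y=t\xi+\tau-t,\qquad\text{where}\quad s=\frac{tA(\xi)-b}{\al+tG(\xi)},\quad\xi\ge\max\{\ep,0\}.$$
In the notation of \eqref{inverse} we have $\ell=\ell_0-\omega$, where $\ell_0=\log(tA-b)$ represents $Y^0$ and $\omega=\log(\al+tG)$. For $s>0$ put
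$$\beta=\frac b{tA}\in[0,1),\qquad F_0=\frac1{\ell_0'}=(1-\beta)p,\qquad\chi=\frac t{\al+tG}\le\frac1G,\qquad y=F_0\omega'.$$
Then $F_0'=(1-\beta)p'+\beta\le1$, $\omega'=\chi G'$ and $t\omega_t=\chi G$. Also $0<y\le pG'/G\le p/\xi<1$. So $\ell'=(1-y)/F_0>0$, and $s$ increases from $0$ to $1$. The function $Y$ is $C^{2,1}$ for $s,t>0$ by the implicit function theorem.

Since $A\le\xi\le G$, we have $s\le t\xi/(\al+t\xi)$, that is, $Y\ge\al a+\tau-t$. The stated initial values therefore make $Y$ lower semicontinuous. For $t>\tau$ we have $Y(0,t)=0$ and $Y_s(0,t)=(\al+tG(\ep))\La(\ep)$, where $G(\ep)\le5\sqrt\ep$.

We must show that $\E[\ell]\ge0$. Let $Q=(F_0G')'/G'$. Then $Q\le1$, because $G''<0$. Moreover $y'=\omega'(Q-y)\le\omega'Q(1-y)$. Hence
\begin{align}
\E[\ell]&=\E[\ell_0]+t\omega_t-\xi\omega'-\frac{y'}{1-y}\notag\\
&\ge\E[\ell_0]+\chi\big[G-\xi G'-(F_0G')'\big].\label{El}
\end{align}
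Here $G-\xi G'=2\sqrt\xi$ and $(F_0G')'=(1-\beta)(pG')'+\beta G'$. Using $p=\xi-p'$,
$$2\sqrt\xi-(pG')'=\frac{2\xi+1}{\xi^{3/2}}\,p-p'\ge\frac{2p}\xi-p'\ge0,$$
where the last step holds because $p'$ is concave and $p(0)=p'(0)=0$. So the bracket in \eqref{El} is at least $-\beta(G'-2\sqrt\xi)$. This settles the case $t\le\tau$, in which $\beta=0$ and $\E[\ell_0]=0$.

For $t>\tau$, we use \eqref{DY0}, Lemma \ref{calc}(a) and $\int_\ep^\xi dr/p=\log(1/\beta)\ge1-\beta$ to obtain
$$\E[\ell_0]=\frac\beta{1-\beta}\big(\ka(\ep)-\ka(\xi)\big)=\frac\beta{1-\beta}\int_\ep^\xi\frac{r\ka(r)}{p(r)}\,dr\ge\beta\,\xi\ka(\xi).$$
Thus it is enough to check that
$$\frac{(G'-2\sqrt\xi)_+}G=\frac{(1+2\xi^{-1/2}-2\xi^{1/2})_+}{\xi+4\sqrt\xi}\le\xi\ka(\xi).$$
For $\xi\le1$ the left side is at most $G'/G\le1/\xi$, while $\xi^2\ka(\xi)\ge\ka(1)=1$. For $1\le\xi\le2$ it is at most $\frac15$, while $\xi\ka(\xi)\ge\frac2{1+e^2}>\frac15$. For $\xi\ge2$ it vanishes.
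\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $u$ be admissible in the definition of $S$, and use case (H) on $B_\rho$ with $\rho<1$. The number $\tau_\rho=\frac1{4\pi}\int_{B_\rho}(u_0-\al h_\rho)_+$ is strictly less than $\tau$. For $\al>0$ this is because $h_\rho>h$, and for $\al=0$ it is because $u_0>0$. With $L=\sup u_0/h_\rho$,
$$X(s,0)\le\al a+\min\{La,\tau_\rho\}.$$
The function $\widetilde W_\si(s,0)-\al a=\tau(1-e^{-s/4\si})$ is increasing and concave in $a$. As in Section \ref{reduction}, it follows that $X(\cdot,0)\le\widetilde W_\si(\cdot,0)$ for small $\si$. Lemma \ref{comp} gives $u(t)/h_\rho\le\liminf_{\si\downarrow0}V_\si(0,t)/4$, and we let $\rho\uparrow1$. Each $V_\si$ is itself admissible, so $V_\si(0,t)/4\le S$. This proves the first assertion.

Using instead the barrier of Proposition \ref{third} gives the upper bound in \eqref{Salpha} for $\al>0$. The case $\al=0$ follows because $S$ is nondecreasing in $\al$. The lower bound is \eqref{Slower}.

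The barrier $Y^0$ with $\ga=0$ gives the upper bound in \eqref{Szero}, by \eqref{Y0}. The lower bound is Proposition \ref{lower}, since $(1/\ka)'=\frac{\xi(2-\xi)}{2(1-\xi)^2}$ when $\ga=0$. The asymptotic formulae now follow from \eqref{twosided} and Lemma \ref{calc}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{best}]
We have $1-1/\Phi(\theta)\le2\pi\theta$. This is trivial for $\theta\ge\frac12$, and otherwise follows from $\log\Phi(\theta)\le2\theta/(1-\theta)$. Since $2t=m/(2\pi\theta)$, Theorem \ref{main} gives, for $m>0$ and $\theta\le\frac1{1+\de}$,
$$\frac{u(t)}h\le2t+\al\Phi(\theta)+m\,\frac{\Phi(\theta)-1}{2\pi\theta}\le2t+C_*(\de)(\al+m).$$
The case $m=0$ follows from maximality. Letting $\al\to\infty$ in \eqref{Slower} shows that no smaller constant works in \eqref{TY3}.

The solutions $kU_\si(\sqrt k\,x,t)$, with $k\to\infty$, show in the same way that the constant in \eqref{TY1} is at least $C_*(\de)$. Conversely, let $t>0$ be as in \eqref{TY1}; the case $t=0$ is trivial. For $x_0\in B_{1/2}$, apply \eqref{Salpha} to the solution $\frac14u(x_0+\frac x2,\cdot)$ on $B$, with $\al=k/16$ and $m=4\pi t/(1+\de)$. This gives
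$$u(x_0,t)\le(k+80t\sqrt\ep)\,\La(\ep),\qquad\ep=\frac\de{1+\de}.$$
For small $\de$, the least constant in \eqref{TY1} therefore lies between $C_*(\de)$ and $\La(\ep)$. Both have the expansion \eqref{asymp}.
\end{proof}

\end{document}
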